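\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Inversion of the Brownian Signature from its Tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The signature of a path is the sequence of its iterated integrals. For a path of finite length it can be inverted by the insertion method, which compares two consecutive terms by least squares and returns the velocity. We show that the same formula inverts the signature of Brownian motion in every dimension $d\geq2$, although there is no velocity to return. The polygon computed from the terms of degree $n$ and $n+1$ converges uniformly to the Brownian path in its own time parametrization. The convergence holds in probability, and almost surely along the powers of two. In the proof, we control the cancellation in Chen's identity and show that the signatures of two independent Brownian motions are almost orthogonal in high degree.
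\end{abstract}

\section{Introduction}

\subsection{Iterated integrals and the reconstruction problem}

When a linear equation $\mathrm dY=\sum_iA_iY\mathrm d\gamma^i$ is solved by Picard iteration, the driving path $\gamma:[0,1]\to\mathbb R^d$ enters the terminal value only through the tensors
\[
g_n\triangleq\int_{0<t_1<\cdots<t_n<1}\mathrm d\gamma_{t_1}\otimes\cdots\otimes\mathrm d\gamma_{t_n},\qquad n\geq0.
\]
These form the \emph{signature} of $\gamma$. Hambly and Lyons \cite{HL} proved that a path of bounded variation is determined by its signature, up to translation, reparametrization and tree-like pieces. The corresponding theorem for rough paths is in \cite{BGLY}. The \emph{reconstruction problem} asks how the path can be read from these tensors.

The tail of the signature is a natural place to look, because every term is determined by the terms of higher degree. For a tree-reduced path of bounded variation, $(n!\|g_n\|)^{1/n}$ converges to the length. This was shown in \cite{HL} under a smoothness assumption, and recently in general by Medwed \cite{Med} (see also Schell \cite{Sch}). Now let $B$ be a Brownian motion in $\mathbb R^d$ started at the origin, and let
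\[
\B^n_{s,t}\triangleq\int_{s<t_1<\cdots<t_n<t}\circ\mathrm dB_{t_1}\otimes\cdots\otimes\circ\mathrm dB_{t_n}
\]
be its iterated Stratonovich integrals. Boedihardjo and Geng \cite{BG} proved that almost surely
\begin{equation}\label{eq:BG}
\limsup_{n\to\infty}\Big(\Big(\frac n2\Big)!\,\|\B^n_{s,t}\|\Big)^{\frac2n}=\kappa_d(t-s)
\end{equation}
for a deterministic constant $\kappa_d$, which is positive for the projective norm when $d\geq2$. They deduced that the signature determines the Brownian path with its parametrization. Formula \eqref{eq:BG} supplies the clock in that argument. The trajectory comes from the uniqueness theorem.

For paths of finite length, the trajectory too is given by a formula in the tail. Equip the tensor powers of $\mathbb R^d$ with the Euclidean norm $|\cdot|$. For $v\in\mathbb R^d$ and $1\leq k\leq n+1$, let $I_k(v)$ be the linear map which inserts $v$ as the $k$-th factor of a tensor of degree $n$. If $g_n\neq0$, then $|I_k(v)g_n-g_{n+1}|$ is minimized at
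\begin{equation}\label{eq:ins}
v^n_k\triangleq\sum_{i=1}^d\frac{\langle g_{n+1},I_k(\mathrm e_i)g_n\rangle}{|g_n|^2}\,\mathrm e_i .
\end{equation}
The $n$-th \emph{insertion polygon} starts at the origin, is at $v^n_1+\cdots+v^n_k$ at time $k/(n+1)$, and is linear in between. We take it to be zero if $g_n=0$. The method is due to Chang and Lyons \cite{CL}. Fermanian, Chang, Lyons and Biau \cite{FCLB} analysed it for piecewise linear paths and implemented it in the form \eqref{eq:ins}. Schell (\cite{Sch}, Theorem 5.8) has now proved that for every path of bounded variation with non-trivial signature, the polygons converge to the reduced path run at constant speed. A different explicit procedure for $C^1$-paths was given by Lyons and Xu \cite{LX}.

The reconstructions available for paths of infinite length are of another kind. Le Jan and Qian \cite{LQ} treated Brownian motion, Geng and Qian \cite{GQ} treated diffusions, and Geng \cite{Geng} treated tree-reduced rough paths. These procedures find the order in which the path visits small boxes. To do so they test whether certain iterated integrals of compactly supported one-forms vanish, and each test draws on the whole signature.

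The insertion method looks unsuitable for such paths, since $(n+1)v^n_k$ is designed to approximate a derivative. Our main result is that it nevertheless inverts the Brownian signature, with no modification.

\begin{thm}\label{thm:main}
Let $B$ be a $d$-dimensional Brownian motion on $[0,1]$, where $d\geq2$. Let $\widehat B^n$ be the insertion polygon computed from $\B^n_{0,1}$ and $\B^{n+1}_{0,1}$.

(1) (pointwise estimate) For each $t\in(0,1]$,
\[
\lim_{n\to\infty}\P\big(|\widehat B^n_t-B_t|>n^{-1/25}\big)=0.
\]

(2) (uniform estimate) There is a universal constant $c>0$ such that, for all large $n$,
\[
\P\Big(\sup_{0\leq t\leq1}|\widehat B^n_t-B_t|>e^{-(\log n)^c}\Big)\leq e^{-(\log n)^c}.
\]
In particular, $\widehat B^{2^j}\to B$ uniformly with probability one.
\end{thm}

\begin{rem}
The condition $d\geq2$ is necessary. If $d=1$ then $\B^n_{0,1}=(B_1)^n/n!$, and $\widehat B^n$ is the straight line from $0$ to $B_1$.
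\end{rem}

Thus a rational function of two terms of the signature recovers both the trajectory and the clock. No time coordinate is added to the path, and the unknown constant $\kappa_d$ does not appear. To our knowledge, this is the first convergence theorem for the insertion method beyond paths of finite length.

The reason behind the theorem is as follows. By the shuffle product formula, deleting the letter $\mathrm e_i$ in all possible ways from the first $k$ places of $\B^{n+1}_{0,1}$ gives
\begin{equation}\label{eq:heur}
\int_{0<t_1<\cdots<t_n<1}B^i_{t_k}\circ\mathrm dB_{t_1}\otimes\cdots\otimes\circ\mathrm dB_{t_n}.
\end{equation}
The $i$-th coordinate of $v^n_1+\cdots+v^n_k$ is the coefficient of the projection of this tensor on $\B^n_{0,1}$. The linearity of \eqref{eq:BG} in $t-s$ suggests that the main contribution comes from $t_k\approx k/n$, so that \eqref{eq:heur} is close to $B^i_{k/n}\B^n_{0,1}$. However, localizing $t_k$ gains only a small power of $n$, and the integral is not taken against a positive measure. We therefore have to cut the path at a given time while losing only a factor $n^{o(1)}$ to cancellation.

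This is done in three stages. We first show that a cut loses at most $n^{\varepsilon\log n}$, for any $\varepsilon>0$. Together with a commutation relation between insertion and deletion, this coarse bound implies that independent Brownian signatures are almost orthogonal. Almost orthogonality then makes the terms of Chen's identity nearly perpendicular, which brings the loss down to $n^{o(1)}$.

Section 2 collects the algebraic and Gaussian tools. Sections 3 and 4 carry out the first two stages. Section 5 contains the third stage and the proof of Theorem \ref{thm:main}. Section 6 gives some consequences, and Section 7 describes what is left open.

\section{Notions from tensor algebra and Gaussian analysis}

We refer to \cite{FV} for the basic properties of signatures. Let $V=\mathbb R^d$ with $d\geq2$. The words of length $k$ in the letters $\mathrm e_1,\ldots,\mathrm e_d$ form an orthonormal basis of $V^{\otimes k}$. We usually omit the sign $\otimes$. For a tensor series $a=(a_k)_{k\geq0}$ and $\lambda>0$, set
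\[
|a|^2\triangleq\sum_k|a_k|^2,\qquad\|a\|_\lambda\triangleq\sum_k\lambda^k|a_k|,\qquad\|a\|\triangleq\|a\|_1 .
\]
Terms with a negative index are zero. The series with $\|a\|<\infty$ form a Banach algebra $\mathcal A$. Each $\|\cdot\|_\lambda$ is submultiplicative, and $|ab|\leq\min\{\|a\||b|,|a|\|b\|\}$. The inverse of a signature $g$ is obtained by reversing the words and changing signs. Hence $\|g^{-1}\|_\lambda=\|g\|_\lambda\geq1$.

The series $\B_{s,t}=(\B^n_{s,t})_{n\geq0}$ satisfy Chen's identity $\B_{s,u}\B_{u,t}=\B_{s,t}$. By scaling, $\|\B_{0,t}\|_\lambda$ has the law of $\|\B_{0,\lambda^2t}\|$. Lemma 3.1 of \cite{BG} gives
\[
\E\sup_{t\leq1}|\langle\B^n_{0,t},w\rangle|\leq C2^{n/2}/\sqrt{n!}
\]
for every word $w$ of length $n$. It follows that $t\mapsto\B_{0,t}$ is continuous in $\mathcal A$, and that
\begin{equation}\label{eq:mom}
\E\sup_{t\leq1}\|\B_{0,t}\|_\lambda<\infty\qquad\text{for all }\lambda>0.
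\end{equation}
We also need a lower bound. As in \cite{BG} it comes from It\^o's formula, which we apply to the signature itself instead of its hyperbolic development.

\begin{lem}\label{lem:growth}
$\E\log\|\B_{0,t}\|\geq(d-1)t/4$.
\end{lem}

\begin{proof}
Let $R_i$ be right multiplication by $\mathrm e_i$ on the Hilbert space with norm $|\cdot|$. These are isometries, and $\sum_iR_iR_i^*\leq1$. The process $Y_t=\B_{0,t}$ solves $\mathrm dY=\sum_iR_iY\circ\mathrm dB^i$. With $y=Y/|Y|$, the martingale part of $\log|Y|^2$ has bounded integrands, and the drift is
\[
d+\sum_i\big(\langle R_i^2y,y\rangle-2\langle R_iy,y\rangle^2\big).
\]
Since
\[
1+|R_i^*y|^2+2\langle R_i^2y,y\rangle=|(R_i+R_i^*)y|^2\geq4\langle R_iy,y\rangle^2,
\]
the drift is at least $d-(d+1)/2$. Finally, $\|Y\|\geq|Y|$.
\end{proof}

The terms $a_ib_{N-i}$ of $(ab)_N$ may cancel each other. The next lemma shows that a typical word placed between $a$ and $b$ prevents this.

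\begin{lem}\label{lem:word}
For $i\neq i'$ and $m\geq1$, averaging over the words $w$ of length $m$ gives
\[
\Big|\avg_w\langle a_iwb_{N-i},a_{i'}wb_{N-i'}\rangle\Big|\leq d^{-m}|a_i||b_{N-i}||a_{i'}||b_{N-i'}|.
\]
\end{lem}

\begin{proof}
Let $i<i'$. Expanding in words leads to the equation $wv=v'w$, where $v,v'$ have length $i'-i$. Given $v'$, it has exactly one solution: $w$ is the prefix of length $m$ of $v'v'v'\cdots$, and $v$ is the cyclic rotation of $v'$ by $m$ places. So the sum over $w$ equals $\langle a_ib_{N-i},\pi(a_{i'}b_{N-i'})\rangle$ for a permutation $\pi$ of the tensor factors.
\end{proof}

By symmetry, it is enough to reconstruct the first coordinate $X\triangleq B^1$. Let $\partial$ map a word to the sum of the words obtained by deleting one occurrence of $\mathrm e_1$. Its norm on $V^{\otimes n}$ is at most $n$, and the shuffle product formula gives
\begin{equation}\label{eq:eigen}
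\partial\B^{n+1}_{s,t}=(X_t-X_s)\B^n_{s,t}.
\end{equation}
Let $M_k$ be the same operation restricted to the first $k$ places. The first coordinate of $v^n_1+\cdots+v^n_k$ is
\begin{equation}\label{eq:vertex}
\langle M_kg_{n+1},g_n\rangle/|g_n|^2 .
\end{equation}
The commutation relation in the following proof is a case of the one used by Dieker and Saliola \cite{DS} for the random-to-random shuffle.

\begin{lem}\label{lem:ladder}
Let $\mathcal N\triangleq\partial^*\partial$. For $j\geq1$ we have, as operators on $V^{\otimes\ell}$,
\[
\partial^{*j}\partial^j\geq(\mathcal N-2j\ell)_+^j,\qquad\partial^j\partial^{*j}\leq\big(\mathcal N+j(2\ell+j)\big)^j .
\]
\end{lem}

\begin{proof}
A word of length $\ell$ with $c$ occurrences of $\mathrm e_1$ consists of $\ell-c+1$ possibly empty runs of $\mathrm e_1$, separated by other letters. The operator $\partial$ is the sum, over the runs, of the maps $\mathrm e_1^a\mapsto a\mathrm e_1^{a-1}$. The commutator of such a map with its adjoint is multiplication by $2a+1$. So $\mathcal H\triangleq\partial\partial^*-\partial^*\partial$ multiplies the word by $\ell+c+1\leq2\ell+1$.

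The operators $\mathcal N$ and $\mathcal H$ commute. Let $v$ be a joint eigenvector with eigenvalues $(\mu,\eta)$. Then $\partial\partial^*v=(\mu+\eta)v$, and $\partial^*v$ has eigenvalues $(\mu+\eta,\eta+2)$. If $\mu>0$, then $\partial v$ has eigenvalues $(\mu-\eta+2,\eta-2)$. By iteration, $\partial^j\partial^{*j}$ acts on $v$ as a product of $j$ positive factors, each at most $\mu+j\eta+j(j-1)$. Likewise $\partial^{*j}\partial^j$ acts on $v$ as a non-negative scalar. When $\mu>2j\ell$, this scalar is a product of $j$ factors, each at least $\mu-2j\ell$.
\end{proof}

We will use the inequality of Carbery and Wright \cite{CW}: if $F\neq0$ is a real polynomial of degree at most $m$ in Gaussian variables, then
\begin{equation}\label{eq:CW}
\P\big(|F|\leq\theta\|F\|_{L^2}\big)\leq Cm\theta^{1/m},\qquad\theta>0.
\end{equation}
The constant is universal, so \eqref{eq:CW} extends by approximation to the sum of the Wiener chaoses of order at most $m$. It allows a very short piece of Brownian motion to play the part of the word in Lemma \ref{lem:word}.

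\begin{lem}\label{lem:short}
Let $x$ be large and $1\leq m\leq x$. Let $u$ be a Brownian signature over an interval of length $\sigma^2$, where $\sigma=e^{-x^3}$.

(1) With probability at least $1-e^{-x}$, we have $\|u\|_{e^x}\leq2$.

(2) Let $\Phi$ be a linear map on tensor series with values in a Hilbert space, depending on finitely many degrees. Let $\mu>0$. Suppose that $|\Phi(w)|\geq\mu$ for some word of length $m$, and that $|\Phi(w)|\leq\mu e^{xl}$ for every word of length $l>m$. Then $|\Phi(u)|\geq\mu e^{-2x^4}$ with probability at least $1-e^{-x}$.

The same holds for a bilinear map evaluated at two independent copies of $u$, with pairs of words and their total length in the hypothesis.
\end{lem}

\begin{proof}
By \eqref{eq:mom}, the expected absolute values of the coefficients of total degree $l$ add up to at most $(C\sigma)^l$. Part (1) follows from Markov's inequality.

For (2), we may project $\Phi$ on a unit vector and assume that it is real valued. Let $F$ be the contribution to $\Phi(u)$ of the degrees at most $m$. Its component in the $m$-th chaos is obtained by replacing the integrals of degree $m$ by iterated It\^o integrals. These are orthogonal, with variance at least $\sigma^{2m}/m!$. By \eqref{eq:CW},
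\[
|F|\geq\mu\sigma^me^{-2mx}/\sqrt{m!}
\]
outside an event of probability $Cme^{-2x}$. By Markov's inequality, the higher degrees contribute at most $2e^{2x}\mu(C\sigma e^x)^{m+1}$ outside an event of probability $e^{-2x}$. For large $x$ this is less than half of the lower bound on $|F|$.
\end{proof}

\section{The coarse estimate on cancellation}

From now on $T$ is a large integer. An event holds \emph{with high probability} if its complement has probability $O(T^{-q})$ for every $q$. The letter $C$ denotes constants which do not depend on $T$. We have not tried to optimize the numerical exponents.

\subsection{Cutting the path at one point}

This subsection proves the following estimate.

\begin{prop}\label{prop:cut}
Let $\varepsilon,q>0$. There is an integer $\tau=O(\log T)$ such that, for all large $T$ and all $a,b\in\mathcal A$ with $\|a\|\leq T^2|a|$,
\[
\P\big(|a\B_{0,\tau}b|<e^{-\varepsilon\log^2T}|a||b|\big)\leq CT^{-q}.
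\]
\end{prop}

Section 4 requires a small $\varepsilon$, and for this Lemma \ref{lem:word} is not enough. It calls for a word with about $\log T$ letters, and each letter costs one degree in \eqref{eq:CW}. We will use Lie polynomials instead, since a single derivative of the signature can produce a Lie polynomial of any degree. The averaging argument below is in the spirit of the one introduced by Powers \cite{Pow}.

For a finite family $\mathbf a$ of elements of $\mathcal A$, not all zero, define $\rho_j(\mathbf a)\in V^{\otimes j}$ and $\Gamma(\mathbf a)$ by
\[
\langle\rho_j(\mathbf a),v\rangle=\avg_{a\in\mathbf a}\langle av,a\rangle,\qquad\Gamma(\mathbf a)\triangleq\rho_0+2\sum_{j\geq1}|\rho_j|.
\]
For two words $v,v'$, the product $\langle av,av'\rangle$ vanishes unless one is a suffix of the other, and a common suffix can be removed. Therefore
\begin{equation}\label{eq:toep}
\avg_{a\in\mathbf a}|ab|^2=\rho_0|b|^2+2\sum_{j\geq1}\langle\rho_jb,b\rangle\geq\Big(\rho_0-2\sum_{j\geq1}|\rho_j|\Big)|b|^2 .
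\end{equation}
For the same reason, if $f,f'$ are homogeneous of degrees $i,i'$, then the functional $v\mapsto\avg\langle afv,af'\rangle$ on $V^{\otimes j}$ has norm at most $|\rho_{|i+j-i'|}||f||f'|$. Summing over the homogeneous parts of $g-g'$ and $g+g'$ gives
\begin{equation}\label{eq:cont}
\sum_{j\in\mathbb Z}\big|\rho_{|j|}(\mathbf ag)-\rho_{|j|}(\mathbf ag')\big|\leq\Gamma(\mathbf a)\|g-g'\|\|g+g'\|.
\end{equation}
In particular, for a signature $g$,
\begin{equation}\label{eq:mult}
\Gamma(\mathbf ag)\leq\|g\|^2\Gamma(\mathbf a),\qquad\rho_0(\mathbf ag)\geq\|g\|^{-2}\rho_0(\mathbf a).
\end{equation}

Let $r$ be large, and let $l_1,\ldots,l_D$ be an orthonormal basis of the homogeneous Lie polynomials of degree $r$. By Witt's formula, $D\geq d^r/(2r)$. Put $p=\lceil\log_d(16r)\rceil$, and let $\mathcal Y$ be the set of products $l_\alpha w$, where $w$ is a word of length $p$.

\begin{lem}\label{lem:powers}
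For each $y\in\mathcal Y$, let $\hat y\in\mathcal A$ satisfy $\|\hat y-y\|\leq1/D$. Let $\mathbf a'$ be the family of all products $a\hat y$ with $a\in\mathbf a$ and $y\in\mathcal Y$. Then $\rho_0(\mathbf a')\geq\rho_0(\mathbf a)/4$, and at least one of the following holds:

(1) $\avg_{a'\in\mathbf a'}|a'b|^2\geq\frac12\rho_0(\mathbf a)|b|^2$ for every $b$;

(2) $\Gamma(\mathbf a')/\rho_0(\mathbf a')\leq(88/D)\,\Gamma(\mathbf a)/\rho_0(\mathbf a)$.
\end{lem}

\begin{proof}
Write $\rho_j,\Gamma$ for the quantities attached to $\mathbf a$. The first assertion holds because $|ay|=|a|$.

Consider the family $(al_\alpha)$. It has the same $\rho_0$, and its tensors of index $j<r$ have norm at most $\rho_0$. For $j\geq r$, let $\rho_j^\alpha$ be the contraction of the first $r$ factors of $\rho_j$ with $l_\alpha$. The new tensor of index $j$ is $D^{-1}\sum_\alpha\rho_j^\alpha l_\alpha$, which has norm at most $|\rho_j|/D$. By the same computation, appending a letter and averaging divides the norm of each tensor of index $j\geq1$ by $d$. Hence
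\[
2\sum_{j\geq1}|\rho_j(\mathbf a\mathcal Y)|\leq d^{-p}(2r\rho_0+\Gamma/D)\leq\rho_0/8+\Gamma/D.
\]
By \eqref{eq:cont}, replacing $y$ by $\hat y$ causes a total change of at most $3\Gamma/D$. If $\Gamma/D\leq\rho_0/16$, then (1) follows from \eqref{eq:toep}. Otherwise $\Gamma(\mathbf a')\leq9\rho_0/8+4\Gamma/D\leq22\Gamma/D$, which gives (2).
\end{proof}

For a piecewise linear path $h$ on $[0,1]$, define
\[
\Theta(h)\triangleq\int_0^1\B_{0,t}\,\dot h_t\,\B_{0,t}^{-1}\mathrm dt .
\]
By the product rule, the signature of $B+h$ is $Z_1\B_{0,1}$, where
\begin{equation}\label{eq:transl}
\dot Z_t=Z_t\,\B_{0,t}\,\dot h_t\,\B_{0,t}^{-1},\qquad Z_0=1.
\end{equation}
This equation also makes sense for complex $h$, and its solution is holomorphic in $h$. If $\dot h_0,\ldots,\dot h_p$ are supported in consecutive intervals, the mixed derivative of $Z_1$ at $h=0$ in these directions is $\Theta(h_0)\cdots\Theta(h_p)$.

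\begin{lem}\label{lem:dense}
There is a constant $C_0$, depending only on $d$, with the following property. For every $r$ there are a constant $C_r$ and a finite dimensional space $H$ of piecewise linear paths such that, with probability at least $3/4$:

(1) $\sup_{t\leq1}\|\B_{0,t}\|\leq C_0$;

(2) for each $y\in\mathcal Y$ there are $h_0,\ldots,h_p\in H$ of Cameron--Martin norm at most $C_r$, with $\dot h_i$ supported in $[\frac i{p+1},\frac{i+1}{p+1}]$, for which $\|\Theta(h_0)\cdots\Theta(h_p)-y\|\leq1/D$.
\end{lem}

\begin{proof}
We follow the usual argument for H\"ormander's theorem. Fix one of the $p+1$ intervals $I$. Let $\mathcal E$ be the closed span of the elements $\B_{0,t}\mathrm e_i\B_{0,t}^{-1}$ with $t\in I$ and $1\leq i\leq d$. Suppose that a Lie polynomial $l$ satisfies $\B_{0,t}l\B_{0,t}^{-1}\in\mathcal E$ for all $t\in I$. By scaling and Blumenthal's law, almost surely for each rational $t$ and each $i$ there is a sequence $\eta\downarrow0$ along which $(\B_{t,t+\eta}-1)/\sqrt\eta\to\mathrm e_i$ in $\mathcal A$. Taking difference quotients and using continuity in $t$, we see that $[\mathrm e_i,l]$ has the same property as $l$. So every Lie polynomial has this property.

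For a Lie polynomial $l$, the element $\B_{0,t}^{-1}l\B_{0,t}$ is a limit in $\mathcal A$ of Lie polynomials. Hence $l\in\mathcal E$. Each $y\in\mathcal Y$ is a product of $p+1$ Lie polynomials. It remains to choose $C_0$ from \eqref{eq:mom}, to let $H$ consist of the paths which are linear on a sufficiently fine dyadic subdivision of each $I$, and to take $C_r$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
We may assume that $|a|=|b|=1$ and $\varepsilon\leq1$. Put $\delta=\varepsilon/(6q+12)$ and $\sigma=T^{-2q-4}$.

\emph{Step 1: conditioning.} On each unit interval write $B=\beta+\sigma\xi$. Here $\xi$ is a standard Gaussian vector in $H$. The process $\beta$ is independent of $\xi$, and differs from Brownian motion only in that its coordinates in $H$ have variance $1-\sigma^2$. On a unit interval, the law of $\beta$ is equivalent to Wiener measure and tends to it in total variation. Call the interval \emph{good} if $\beta$ has the two properties in Lemma \ref{lem:dense}. The intervals are good independently, each with probability at least $1/2$.

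Choose $\tau=O(\log T)$ so that $[0,\tau]$ contains at least $\log T$ good intervals, outside an event of probability $T^{-q}$. By \eqref{eq:mom} and independence, $\prod_{i\leq\tau}\|\B_{i-1,i}\|\leq T^{C'}$ outside another such event. The constant $C_1\triangleq C'+\log C_0$ does not depend on $r$. Since $p=O(\log r)$, we can fix $r$ so large that
\[
k\triangleq\Big\lceil\frac{(5+4C_1)\log T}{\log(D/88)}\Big\rceil\quad\text{satisfies}\quad(p+1)k\leq\delta\log T.
\]
Select the first $k$ good intervals. Condition on $\beta$, and on $\xi$ in all the other intervals. Let $g_i$ be the signature on $[i-1,i]$ of $\beta$ if this interval is selected, and of $B$ otherwise. We may assume that $\prod_i\|g_i\|\leq T^{C_1}$.

By \eqref{eq:transl}, we now have $a\B_{0,\tau}b=F(\sigma\xi)$, where $\xi$ is a standard Gaussian vector of dimension $n_0=k\dim H=O(\log T)$. The function $F$ is holomorphic, and $|F|\leq T^{2+C_1}e^{kC_0^2}\leq T^C$ on the unit ball of $\mathbb C^{n_0}$.

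\emph{Step 2: a derivative of low order is not small.} Start from the family $\{a\}$, for which $\Gamma/\rho_0\leq\|a\|^2\leq T^4$. Multiply it successively by $g_1,g_2,\ldots$. Before each selected $g_i$, apply Lemma \ref{lem:powers} with the elements $\hat y$ provided by Lemma \ref{lem:dense}. Suppose that the second alternative held all $k$ times. By \eqref{eq:mult}, the final ratio $\Gamma/\rho_0$ would be at most $T^{4+4C_1}(88/D)^k<1$, which is impossible.

So the first alternative holds at some stage. We use it with $b$ replaced by the product of the remaining $g_i$ and $b$. For some choice of the elements $\hat y$ up to this stage, the whole product has norm at least $2^{-k-1}T^{-C_1}$. This product is a mixed derivative of $F$ at $0$, of some order $m\leq\delta\log T$, in orthogonal directions of norm at most $C_r$. After an orthogonal change of coordinates and a projection of $F$ on a unit vector, we may therefore assume that $F$ is scalar, that it is real on $\mathbb R^{n_0}$, and that its Taylor coefficient of $z_1\cdots z_m$ is at least $T^{-C}$.

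\emph{Step 3: small values.} Let $F_0$ be the Taylor polynomial of $F$ of degree $m'=\lceil3\delta\log T\rceil$. The normalized Hermite polynomials satisfy $|H_j(0)|\leq1$ and $|H_j'(0)|\leq2^{j/2}$. There are at most $2^{m'+n_0}$ multi-indices of degree at most $m'$. So the coefficient of $\xi_1\cdots\xi_m$ in a polynomial of degree at most $m'$ is bounded by $2^{m'+n_0}$ times its $L^2$-norm. Thus $\|F_0(\sigma\xi)\|_{L^2}\geq T^{-C}\sigma^m$. By \eqref{eq:CW} with $\theta=T^{-(q+1)m'}$,
\[
|F_0(\sigma\xi)|\geq T^{-C}\exp\big(-(5q+7)\delta\log^2T\big)
\]
outside an event of probability $T^{-q}$. With high probability $|\xi|\leq\log T$, and then Cauchy's estimate gives
\[
|F(\sigma\xi)-F_0(\sigma\xi)|\leq T^C(\sigma\log T)^{m'}\leq T^C\exp\big(-(6q+9)\delta\log^2T\big).
\]
Since $(5q+7)\delta<\varepsilon$, the result follows.
\end{proof}

\subsection{The number of letters contributed by a time interval}

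Write $P\triangleq\exp(\varepsilon\log^2T)$.

\begin{prop}\label{prop:reg}
There is a constant $\kappa\geq(d-1)/4$ with the following property. Let $0<\varepsilon\leq1$ and $\lambda_*>1$. With high probability, for all integers $0\leq s\leq u\leq t\leq T$ and all $\lambda\in[1/\lambda_*,\lambda_*]$,
\begin{gather}
|B_t-B_s|\leq\sqrt{t-s}\,\log T,\qquad\|\B_{s,t}\|_\lambda\leq P\ \text{ if }t=s+1,\label{eq:R1}\\
\|\B_{s,u}\|_\lambda\|\B_{u,t}\|_\lambda\leq P\|\B_{s,t}\|_\lambda,\label{eq:R2}\\
\big|\log\|\B_{s,t}\|_\lambda-\kappa\lambda^2(t-s)\big|\leq T^{0.7}.\label{eq:R3}
\end{gather}
\end{prop}

\begin{proof}
Gaussian tails and \eqref{eq:mom} give \eqref{eq:R1}, even for $\lambda\leq2\lambda_*$. On this range, $\log\|\B_{s,t}\|_\lambda$ is then a convex increasing function of $\log\lambda$ with values in $[0,T\log^2T]$. So it suffices to prove slightly stronger forms of the other two bounds for $\lambda$ in a grid of mesh $T^{-2}$. By a union bound and scaling, we may take $\lambda=1$ and fixed real times $s\leq u\leq t\leq\lambda_*^2T$.

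With high probability, the signature $a$ over a fixed subinterval satisfies $\|a\|_2\leq\exp(T^{3/2})$. Splitting the series at degree $T^2$ then gives $\|a\|\leq2T|a|$. Given $q$, let $\tau$ be as in Proposition \ref{prop:cut}. By \eqref{eq:mom}, the signature over a fixed interval of length at most $\tau$ has norm at most $P$ with high probability. If $t-u\leq\tau$, we use $\|\B_{s,u}\|\leq\|\B_{s,t}\|\|\B_{u,t}\|$. Otherwise we apply Proposition \ref{prop:cut} conditionally on $a=\B_{s,u}$ and $b=\B_{u+\tau,t}$. In both cases \eqref{eq:R2} holds with $4T^2P^2$ in place of $P$, outside an event of probability $CT^{-q}$. This suffices, because $\varepsilon$ and $q$ are arbitrary.

For \eqref{eq:R3}, put $L=\lfloor T^{1/3}\rfloor$ and
\[
\kappa^{(T)}\triangleq L^{-1}\E\min\{\log\|\B_{0,L}\|,\ L\log^2T\}.
\]
Fix $t\leq T$, and cut $[0,t]$ into intervals of length $L$ and a shorter remainder. By submultiplicativity and \eqref{eq:R2}, $\log\|\B_{0,t}\|$ differs from the sum of the logarithms for the full intervals by $O(T^{2/3}\log^2T)$. With high probability these independent summands lie in $[0,L\log^2T]$. Hoeffding's inequality gives
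\[
\big|\log\|\B_{0,t}\|-\kappa^{(T)}t\big|\leq T^{0.68}
\]
with high probability. Comparing this statement for $T$ and for $T'\in[T,2T]$ at $t=T$, we find $|\kappa^{(T)}-\kappa^{(T')}|\leq3T^{-0.32}$. Hence $\kappa^{(T)}=\kappa+O(T^{-0.32})$ for a constant $\kappa$. Applying this at the scale $\lceil\lambda_*^2T\rceil$ proves \eqref{eq:R3}. Since $\E\|\B_{0,L}\|\leq C^L$, the truncation changes the expectation by $o(1)$. So Lemma \ref{lem:growth} gives $\kappa\geq(d-1)/4$.
\end{proof}

We now fix the parameters for the rest of the article. Put
\[
\nu=\nu(\lambda)\triangleq2\kappa\lambda^2,\qquad\Lambda\triangleq\{\lambda>0:\ 1/8\leq\nu\leq8\}.
\]
Choose $\lambda_*$ with $\Lambda\subset[3/\lambda_*,\lambda_*/3]$, and set
\begin{equation}\label{eq:param}
A\triangleq60\lambda_*,\qquad\varepsilon\triangleq10^{-6}A^{-2},\qquad E=E_T\triangleq(\log T)^{10}.
\end{equation}
The next lemma identifies $\nu$ as the number of letters per unit time.

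\begin{lem}\label{lem:loc}
Assume \eqref{eq:R1}--\eqref{eq:R3}, and let $\lambda\in\Lambda$. Let $0=t_0<\cdots<t_m=T$ be integers with $m\leq T^{0.2}$, and let $j\leq m$. Then
\[
\sum\lambda^{i_1+\cdots+i_m}|\B^{i_1}_{t_0,t_1}|\cdots|\B^{i_m}_{t_{m-1},t_m}|\leq\exp(-T^{0.71})\|\B_{0,T}\|_\lambda,
\]
where the sum is over the indices with $|i_1+\cdots+i_j-\nu t_j|>T^{0.86}$.
\end{lem}

\begin{proof}
Let $y=T^{-0.14}/32$. Use Chernoff's bound, replacing $\lambda$ by $\lambda e^{\pm y}$ on $[0,t_j]$. Merge the intervals on each side of $t_j$ by \eqref{eq:R2}, and apply \eqref{eq:R3}. Each of the two tails is at most $\|\B_{0,T}\|_\lambda$ times
\[
P^m\exp\Big(3T^{0.7}+\frac{\nu t_j}2(e^{\pm2y}-1\mp2y)-yT^{0.86}\Big)\leq P^m\exp\Big(3T^{0.7}-\frac{T^{0.72}}{64}\Big).\qedhere
\]
\end{proof}

\subsection{Passing to a single degree}

The norms $\|\cdot\|_\lambda$ involve all degrees, whereas \eqref{eq:ins} involves only two. We must exclude the possibility that one degree is much smaller than its neighbours.

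\begin{prop}\label{prop:level}
With high probability, for every integer $N\in[T/4,4T]$ there is $\lambda\in\Lambda$ such that
\begin{equation}\label{eq:R4}
|\nu T-N|\leq2T^{0.86},\qquad\|\B_{0,T}\|_\lambda\leq e^E\lambda^N|\B^N_{0,T}|.
\end{equation}
\end{prop}

\begin{proof}
We show that $|\B^i_{0,T}|$ is nearly log-concave in $i$. The argument is a version of the path crossing argument for directed polymers.

Fix $q$, and put $x=\log^2T$ and $m=\lceil\log_d(100T)\rceil$. Bisect $[0,T]$ repeatedly, for $G=O(\log T)$ generations, until the intervals have length at most $T^{-2q-6}$. For one of these intervals $I$, let $I^-,I^+$ be its halves, and let $f_I(i)$ be the norm of the $i$-th term of the signature over $I$. Write $f=f_{[0,T]}$.

\emph{Step 1: gluing.} We claim that with high probability, for all these intervals and all $i+j\leq10T$,
\begin{equation}\label{eq:glue}
f_I(i)\leq e^x|I|^{i/2},\qquad f_{I^-}(i)f_{I^+}(j)\leq e^{3x^4}f_I(i+j+m).
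\end{equation}
There are $T^{O(1)}$ cases, so we may fix $I,i,j$. The first bound follows from \eqref{eq:mom}. For the second we rescale $I$ to $[0,1]$, at a cost $|I|^{-m/2}\leq e^{x^2}$. Let $\sigma=e^{-x^3}$, and let $a,u,b$ be the signatures over $[0,\frac12]$, $[\frac12,\frac12+\sigma^2]$ and $[\frac12+\sigma^2,1]$.

With high probability, the increment of $X$ over the last interval has modulus at least $e^{-x/2}$. By \eqref{eq:eigen}, we then have $|b_l|\leq K|b_{l+1}|$ for $l<10T$, where $K=10Te^{x/2}$. Put
\[
\Phi(w)=(awb)_{i+j+m},\qquad2\mu^2=\sum_{i'+j'=i+j}|a_{i'}|^2|b_{j'}|^2 .
\]
By Lemma \ref{lem:word}, the average of $|\Phi(w)|^2$ over the words of length $m$ is at least $\mu^2$. For a word of length $l>m$ we have $|\Phi(w)|\leq\sqrt{22T}K^{l-m}\mu\leq e^{xl}\mu$. Lemma \ref{lem:short} now shows that, with high probability,
\[
f_I(i+j+m)\geq\mu e^{-2x^4},\qquad f_{I^+}(j)\leq\|u\|_K|b_j|\leq2|b_j|.
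\]
This proves \eqref{eq:glue}.

\emph{Step 2: exchanging letters.} Let $I$ lie $\gamma$ generations above the last one. Let $0\leq n_1\leq n_2\leq5T$ and $0\leq\theta\leq n_2-n_1$ be integers. We claim that, for some $0\leq p_1\leq n_1+\theta$ and $0\leq p_2\leq n_2-\theta$,
\[
f_I(n_1)f_I(n_2)\leq\frac{e^{7(\gamma+1)x^4}}{T^{(q+3)(p_1+p_2)}}\,f_I(n_1+\theta-p_1+\gamma m)\,f_I(n_2-\theta-p_2+\gamma m).
\]
For $\gamma=0$, take $p_1=n_1+\theta$ and $p_2=n_2-\theta$, and use the first bound in \eqref{eq:glue}.

For $\gamma>0$, Chen's identity gives $i_1,i_2$ with
\[
f_I(n_k)\leq(5T+1)f_{I^-}(i_k)f_{I^+}(n_k-i_k),\qquad k=1,2.
\]
If $\theta\leq i_2-i_1$, apply the claim for $I^-$ to the degrees $i_1,i_2$ and the amount $\theta$. Otherwise, interchange the two factors belonging to $I^-$, and apply the claim for $I^+$ to the degrees $n_1-i_1,n_2-i_2$ and the amount $\theta-(i_2-i_1)$. In either case, two applications of \eqref{eq:glue} complete the induction.

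Outside an event of probability $T^{-q}$ we have $|X_T|\geq T^{-q}$. Then \eqref{eq:eigen} gives $f(i)\leq10T^{q+1}f(i+1)$ for $i<10T$, so we can restore the $p_1+p_2$ missing letters. With $M=Gm=O(\log^2T)$, we obtain
\begin{equation}\label{eq:concave}
f(n_1)f(n_2)\leq e^{E/2}f(n_1+\theta+M)f(n_2-\theta+M).
\end{equation}

\emph{Step 3: the largest term.} For $\lambda\in\Lambda$, let $\mathfrak m=\max_i\lambda^if(i)$. By Lemma \ref{lem:loc}, $\mathfrak m\geq\|\B_{0,T}\|_\lambda/T$, and every maximizing index lies within $T^{0.86}$ of $\nu T$. The maximizing index increases with $\lambda$. At a jump, both the old and the new index are maximizing. So for some $\lambda\in\Lambda$ there are maximizing indices $n_1\leq N-M\leq n_2$. Taking $\theta=N-M-n_1$ in \eqref{eq:concave} gives
\[
\mathfrak m^2\leq e^{E/2}\lambda^{-2M}\cdot\lambda^Nf(N)\cdot\mathfrak m,
\]
and \eqref{eq:R4} follows.
\end{proof}

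\begin{defn}
The Brownian path is \emph{regular} on $[0,T]$ if the conclusions of Propositions \ref{prop:reg} and \ref{prop:level} hold. Regularity on another interval of integer length is defined by translation.
\end{defn}

On a regular path, \eqref{eq:R4} shows that $\B^N_{0,T}\neq0$ and
\begin{equation}\label{eq:ratio}
|\B^{N'}_{0,T}|\leq e^E\lambda_*^{|N'-N|}|\B^N_{0,T}|\qquad\text{for }N\in[T/4,4T],\ N'\geq0.
\end{equation}

\begin{rem}
Take $N=T=n$ in \eqref{eq:R3} and \eqref{eq:R4}. By scaling, Stirling's formula and the Borel--Cantelli lemma, $((n/2)!\,|\B^n_{0,1}|)^{2/n}\to\kappa$ almost surely. So $\kappa$ is the constant $\kappa_d$ of \eqref{eq:BG} for the Euclidean norm.
\end{rem}

\section{Almost orthogonality of independent signatures}

\subsection{The position of the path at a given letter}

We first give an algebraic definition of integrals such as \eqref{eq:heur}. For a word $w$, let $\Delta_rw$ be the sum of all factorizations
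\[
w_0\otimes v_1\otimes w_1\otimes\cdots\otimes v_r\otimes w_r
\]
of $w$, where the $v_i$ are letters and the $w_i$ are possibly empty words. Let $\partial_i$ denote $\partial$ acting on $w_i$, and put $D_i=\partial_0+\cdots+\partial_{i-1}$. These operators commute. Since $(\partial_0+\cdots+\partial_r)\Delta_r=\Delta_r\partial$, we have
\begin{equation}\label{eq:total}
(\partial_0+\cdots+\partial_r)\Delta_r\B_{s,t}=(X_t-X_s)\Delta_r\B_{s,t}.
\end{equation}

Given $1\leq k_1<\cdots<k_r\leq N$, consider the component in which the total length is $N$ and $v_i$ stands in place $k_i$. We identify it with $V^{\otimes N}$. For a polynomial $f$ in $r$ variables, let $\B^N[f;k]$ be this component of $f(D_1,\ldots,D_r)\Delta_r\B_{0,T}$. Thus $\B^N[1;k]=\B^N_{0,T}$. For a smooth path, the construction gives the iterated integral with the weight $f(X_{t_{k_1}},\ldots,X_{t_{k_r}})$.

\begin{prop}\label{prop:pos}
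Let the path be regular on $[0,T]$. Let $N\in[T/4,4T]$, $r\leq T^{0.1}$ and $k_{i+1}-k_i\geq T^{0.89}$. Put $t_i=\lfloor k_iT/N\rfloor$. If $f$ has degree at most $T^{0.01}$ in each variable, then
\[
|\B^N[f;k]|\leq e^{2E}P^{4r}\,|\B^N_{0,T}|\,\sup\big\{|f(z)|:\ z\in\mathbb C^r,\ |z_i-X_{t_i}|\leq T^{0.44}\big\}.
\]
\end{prop}

\begin{proof}
Assume that the supremum is $1$. By Cauchy's estimate, $f$ is a combination of the monomials $\prod_i\big((z_i-X_{t_i})/T^{0.44}\big)^{j_i}$ with coefficients of modulus at most $1$. Take $\lambda$ from \eqref{eq:R4}. Let $W_i$ be the set of times in $[0,T]$ within $\lceil T^{0.87}\rceil$ of $t_i$. These intervals are disjoint. Expand $\Delta_r\B_{0,T}$ by Chen's identity. The \emph{main part} consists of the terms in which $v_i$ comes from $W_i$ for every $i$.

The main part is a sum of at most $T^r$ products
\[
\B_{0,s_1}\,\Delta_1(u_1)\,\B_{s_1+1,s_2}\cdots\Delta_1(u_r)\,\B_{s_r+1,T},
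\]
where $s_i$ is an integer, $[s_i,s_i+1]\subset W_i$ and $u_i=\B_{s_i,s_i+1}$. By \eqref{eq:eigen} and \eqref{eq:total}, $D_i$ acts on such a product as $X_{s_i}+\partial'$, where $\partial'$ is $\partial$ on the left factor of $\Delta_1(u_i)$. Extend $\|\cdot\|_\lambda$ by summing over all components. Then
\[
\|\partial'^j\Delta_1u\|_\lambda\leq\sum_ll^{j+1}\lambda^{l-j}|u_l|\leq(j+1)!\,\lambda_*^j\|u\|_{e\lambda}.
\]
For $j\leq T^{0.01}$, the binomial formula and \eqref{eq:R1} give
\begin{align*}
\|(X_{s_i}-X_{t_i}+\partial')^j\Delta_1u_i\|_\lambda&\leq(j+1)\big(|X_{s_i}-X_{t_i}|+j\lambda_*\big)^jP\\
&\leq(j+1)(T^{0.44}/2)^jP.
\end{align*}
By \eqref{eq:R2}, the norms of the other factors have product at most $P^{2r}\|\B_{0,T}\|_\lambda$. So the main part contributes at most $(4TP^3)^r\lambda^{-N}\|\B_{0,T}\|_\lambda$.

The total degree of $f$ is at most $T^{0.11}$. Hence the only components of the remaining part which matter are those whose length and places differ from $N$ and $k_i$ by at most $T^{0.11}$. Cut $[0,T]$ at the endpoints of the $W_i$. Such a component is a sum of terms of the resulting Chen expansion in which some $v_i$ does not come from $W_i$. Since $\nu t_i=k_i+O(T^{0.86})$, each of these terms is counted in Lemma \ref{lem:loc} at an endpoint of $W_i$. On the degrees concerned, the operators $D_i-X_{t_i}$ have norm at most $CT$. So the remaining part contributes at most $\exp(T^{0.12}-T^{0.71})\lambda^{-N}\|\B_{0,T}\|_\lambda$. We conclude by \eqref{eq:R4}.
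\end{proof}

The factor $e^{2E}P^{4r}$ is too large for this estimate to be useful when $f$ is linear. It is harmless when $f$ is a high power, and Lemma \ref{lem:ladder} allows us to return from a high power to the first.

\begin{cor}\label{cor:window}
Let the path be regular on $[0,T]$. For $N\in[T/2,2T]$ and $0\leq k\leq k'\leq N$,
\[
|(M_{k'}-M_k)\B^N_{0,T}|\leq(\log T)^6\big(\sqrt{k'-k}+T^{0.45}\big)|\B^N_{0,T}|.
\]
\end{cor}

\begin{proof}
Suppose first that $\ell=k'-k\geq T^{0.9}$. Put $K=\lceil E\rceil$ and $v=\B^N_{0,T}/|\B^N_{0,T}|$. Let $\partial$ act on the block of places $k+1,\ldots,k'$. Then $\partial^K\B^N_{0,T}$ is the tensor in Proposition \ref{prop:pos} for the degree $N-K$, the two letters adjacent to the block, and $f=(z_2-z_1)^K$. If $k=0$, we replace $z_1$ by $0$. If $k'=N$, we replace $z_2$ by $X_T$, using \eqref{eq:total}. By \eqref{eq:R1} and \eqref{eq:ratio},
\[
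|\partial^Kv|\leq e^{3E}P^8(C\sqrt\ell\log T)^K\leq(C'\sqrt\ell\log T)^K.
\]
Jensen's inequality and Lemma \ref{lem:ladder} give
\[
|\partial v|^2=\langle\mathcal Nv,v\rangle\leq2K\ell+\big\langle(\mathcal N-2K\ell)_+^Kv,v\big\rangle^{1/K}\leq2K\ell+|\partial^Kv|^{2/K}\leq3E\ell.
\]
A shorter block is the difference of two blocks with lengths in $[T^{0.9},3T^{0.9}]$.
\end{proof}

\subsection{Comparing two independent paths}

\begin{thm}\label{thm:orth}
Let $N\in[T/2,2T]$. Put $\hat h=\B^N_{0,T}/|\B^N_{0,T}|$ if the path is regular on $[0,T]$, and $\hat h=0$ otherwise. Let $\hat h'$ be an independent copy. For large $T$,
\[
\E\langle\hat h,\hat h'\rangle^2\leq\exp(-2T^{0.03}).
\]
Consequently $\E\langle v,\hat h\rangle^2\leq\exp(-T^{0.03})|v|^2$ for every $v\in V^{\otimes N}$.
\end{thm}

The idea is that $\mathcal N$, acting on a block of letters, measures the increment of $X$ over the corresponding time interval. There are many blocks on which this increment is large for one path and small for the other.

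\begin{proof}
The first expectation is the squared Hilbert--Schmidt norm of $\E[\hat h\otimes\hat h]$, so the second assertion follows from the first.

Put $\ell=\lceil T^{0.92}\rceil$ and $K=\lceil500\varepsilon\log T\rceil$, so that $T^{-0.02K}\leq P^{-10}$. For $1\leq i<\lfloor N/(2\ell)\rfloor$, let the $i$-th block consist of the places $2i\ell+1,\ldots,(2i+1)\ell$. The number of blocks lies between $T^{0.08}/5$ and $T^{0.08}$. Set
\[
y_i=X_{\lfloor(2i+1)\ell T/N\rfloor}-X_{\lfloor2i\ell T/N\rfloor}.
\]
Call the block \emph{low} if $|y_i|\leq T^{0.44}$, and \emph{high} if $y_i\geq A\sqrt{K\ell}$. Write $\partial_{(i)}$ for $\partial$ acting on the $i$-th block. Let $\Pi_i$ be the spectral projection of $\partial_{(i)}^*\partial_{(i)}$ on $[0,3K\ell]$. These projections act on different tensor factors, so they commute.

Assume that the path is regular. We will apply Proposition \ref{prop:pos} to the letters adjacent to some of the blocks, after changing the length of each block by at most $2K$. The operator $\partial_{(i)}$ then corresponds to the difference $z$ of two variables. The changes of length move the times $t_j$ by at most $T^{0.09}$. By \eqref{eq:R1}, the supremum in that proposition therefore involves only $|z-y_i|\leq3T^{0.44}$.

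\emph{Low blocks.} By Lemma \ref{lem:ladder}, $1-\Pi_i\leq(K\ell)^{-K}\partial_{(i)}^{*K}\partial_{(i)}^K$. For a set $S$ of low blocks, Proposition \ref{prop:pos} and \eqref{eq:ratio} give
\begin{equation}\label{eq:low}
\Big|\prod_{i\in S}(1-\Pi_i)\hat h\Big|\leq e^{3E}\big(P^8(4\lambda_*T^{-0.02})^K\big)^{|S|}\leq e^{3E}4^{-|S|}.
\end{equation}

\emph{High blocks.} For a high block $i$, write $1=f_i^-+f_i^+$, where
\[
f_i^-(z)=\sum_{j<K}\binom{2K}j\Big(\frac z{y_i}\Big)^j\Big(1-\frac z{y_i}\Big)^{2K-j}
\]
and $f_i^+$ is the corresponding sum over $K\leq j\leq2K$. For $|z-y_i|\leq3T^{0.44}$ we have
\[
P^8|f_i^-(z)|\leq P^8(24T^{-0.02})^K\leq1/8.
\]
We can write $f_i^+(z)=\sum_{j=K}^{2K}c_j(z/y_i)^j$ with $\sum_j|c_j|\leq9^K$. By Lemma \ref{lem:ladder}, for $j\leq2K$ the map $\Pi_i\partial^j:V^{\otimes(\ell+j)}\to V^{\otimes\ell}$ has norm at most $(8K\ell)^{j/2}$. The choice of $A$ gives
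\[
\sum_j|c_j|\,y_i^{-j}(8K\ell)^{j/2}\lambda_*^j\leq(9\sqrt8\lambda_*/A)^K\leq1/8.
\]

Let $S$ be a set of high blocks. Apply $1=\prod_{i\in S}(f_i^-+f_i^+)(\partial_{(i)})$ to the signature, and expand the product and each $f_i^+$. A term is specified by a subset $S'\subset S$ and exponents $(j_i)_{i\in S'}$. It is the image under $\prod_{i\in S'}c_{j_i}(\partial_{(i)}/y_i)^{j_i}$ of a tensor of degree $N+\sum j_i$. That tensor has the form in Proposition \ref{prop:pos}, with $f=\prod_{i\in S\setminus S'}f_i^-$. By \eqref{eq:ratio}, its norm is at most
\[
e^{3E}\,8^{-|S\setminus S'|}\,\lambda_*^{\sum j_i}\,|\B^N_{0,T}|.
\]
Applying the projections and summing over all terms, we obtain
\begin{equation}\label{eq:high}
\Big|\prod_{i\in S}\Pi_i\hat h\Big|\leq e^{3E}\Big(\frac18+\frac18\Big)^{|S|}=e^{3E}4^{-|S|}.
\end{equation}

\emph{Conclusion.} Let $Q$ be the set of blocks which are high for the first path and low for the second. The projections $\prod_{i\in S}\Pi_i\prod_{i\in Q\setminus S}(1-\Pi_i)$, for $S\subset Q$, add up to the identity. Using \eqref{eq:high} for $\hat h$ and \eqref{eq:low} for $\hat h'$, we get
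\[
|\langle\hat h,\hat h'\rangle|\leq e^{6E}\sum_{S\subset Q}4^{-|S|}4^{-|Q\setminus S|}=e^{6E}2^{-|Q|}.
\]
The $y_i$ are independent centred Gaussian variables with variances in $[\ell/3,3\ell]$. A block is low with probability at least $T^{-0.02}/C$. By \eqref{eq:param}, it is high with probability at least $e^{-2A^2K}\geq T^{-0.002}$. This is the point at which $\varepsilon$ has to be small. Thus $\E|Q|\geq T^{0.05}$, and Chernoff's bound gives $\P(|Q|<T^{0.04})\leq\exp(-T^{0.04})$. The theorem follows.
\end{proof}

\section{The two parts of the main result}

By scaling, we may work with Brownian motion on $[0,n]$. Throughout this section $g\triangleq\B_{0,n}$, and $n$ is large.

\subsection{The fine estimate on cancellation}

\begin{prop}\label{prop:fine}
Let $(\log n)^{100}\leq T\leq n^{0.01}$, and let $t$ be an integer with $T<t<n$. With probability at least $1-1/T$, the following holds. For $N\in\{n,n+1\}$ and all homogeneous tensors $c_i$ with $|c_i|\leq|\B^{N-i}_{t,n}|$,
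\begin{equation}\label{eq:fine}
\Big|\sum_i\B^i_{0,t}\otimes c_i\Big|\leq\exp\big((\log T)^{45}\big)|g_n|.
\end{equation}
\end{prop}

\begin{proof}
Put $x=(\log T)^{11}$ and $\sigma=e^{-x^3}$. Cut $[0,n]$ at the times $t-T-\sigma^2$, $t-T$, $t$ and $t+\sigma^2$. This writes $g=auhu'b$ as a product of independent signatures, with $h=\B_{t-T,t}$. We may assume that the path is regular on $[0,n]$ and on $[t-T,t]$, and that $\|u\|_{e^x},\|u'\|_{e^x}\leq2$.

Let $J=[T/2,2T]$, $J'=[3T/4,3T/2]$, $m=\lceil\log_d(100T)\rceil$ and $N_0=n-2m$. For $N\leq n+1$, define
\[
S(N)^2\triangleq\sum_{j\in J}\sum_i|a_i|^2|h_j|^2|b_{N-i-j}|^2,\qquad R(N)\triangleq\sum_{j\notin J'}\sum_i|a_i||h_j||b_{N-i-j}|.
\]
We compare both sides of \eqref{eq:fine} with $S(N_0)$.

\emph{Step 1: distant terms are almost orthogonal.} Let $j\in J$ and $i'\leq n+1$. Contract $j$ consecutive factors of $a_{i'}$ with $h_j$. Since $a$ and $h$ are independent, Theorem \ref{thm:orth} and Markov's inequality apply conditionally on $a$. They show that all these contractions have norm at most $n^{-10}|a_{i'}||h_j|$, outside a further event of probability $n^{24}\exp(-T^{0.03})=o(1/T)$. Then, for $v\in V^{\otimes p}$, $i'\geq i+p+j$ and any homogeneous $z,z'$,
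\begin{equation}\label{eq:far}
|\langle a_ivh_jz,\ a_{i'}z'\rangle|\leq n^{-10}|a_ivh_jz|\,|a_{i'}z'|.
\end{equation}
Suppose that $|z_{ij}|\leq|b_{N-i-j}|$. For fixed $j$, we use \eqref{eq:far} when $|i-i'|\geq p+2T$, and the Cauchy--Schwarz inequality for the other pairs. Summing over $j$ then gives
\begin{equation}\label{eq:bessel}
\Big|\sum_{j\in J}\sum_ia_ivh_jz_{ij}\Big|\leq CT(p+1)|v|\,S(N).
\end{equation}

\emph{Step 2: changing the degree.} Take $\lambda$ from \eqref{eq:R4} for the interval $[0,n]$ and the degree $n$. Then $\nu=1+o(1)$, and \eqref{eq:R2} gives
\[
\|a\|_\lambda\|h\|_\lambda\|b\|_\lambda\leq e^{2E_n}\lambda^n|g_n|.
\]
Note that $E_n\leq T^{0.1}$. Applying Lemma \ref{lem:loc} to $h$, we obtain
\begin{equation}\label{eq:RS}
R(N)\leq e^{-\sqrt T}\lambda_*^{|N-n|}|g_n|,\qquad S(N)\leq e^{2E_n}\lambda_*^{|N-n|}|g_n|.
\end{equation}
It follows that, for all $N\leq n+1$,
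\begin{equation}\label{eq:shift}
S(N)\leq e^{E_T}\lambda_*^{|N-N_0|}S(N_0)+e^{-\sqrt T}(e\lambda_*)^{|N-n|}|g_n|.
\end{equation}
Indeed, if $|N-N_0|>T/4$, this follows from the second bound in \eqref{eq:RS}. Otherwise, for $j\in J'$ we compare $h_j$ with $h_{j+N_0-N}$ by \eqref{eq:ratio}, and we bound the other terms by $R(N)$.

\emph{Step 3: the upper bound.} Since $\B_{t,n}=u'b$, we can write $c_i=\sum_{p'}c_{i,p'}$ with $|c_{i,p'}|\leq|u'_{p'}||b_{N-i-p'}|$. Expand $\B_{0,t}=auh$ and use \eqref{eq:bessel}--\eqref{eq:shift}. The left side of \eqref{eq:fine} is at most
\[
\sum_{p,p'}|u_p||u'_{p'}|\Big(CT(p+1)S(N-p-p')+R(N-p-p')\Big)\leq e^{2E_T}S(N_0)+\tfrac12|g_n|.
\]
The choice $N=n$ and $c_i=\B^{n-i}_{t,n}$ shows that $|g_n|\leq2e^{2E_T}S(N_0)$. Hence the left side of \eqref{eq:fine} is always at most $2e^{2E_T}S(N_0)$. Returning to \eqref{eq:shift}, we also get
\begin{equation}\label{eq:H}
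S(N_0)>0,\qquad S(N)\leq e^{3E_T}(e\lambda_*)^{|N-n|}S(N_0)\quad\text{for }N\leq n+1.
\end{equation}

\emph{Step 4: the lower bound.} The statements \eqref{eq:far} and \eqref{eq:H} concern only $a,h,b$. We condition on values of $a,h,b$ for which they hold, and use the randomness of $u,u'$. Put $h_J=\sum_{j\in J}h_j$ and
\[
\Phi(w,w')=(awh_Jw'b)_n,\qquad\mu=S(N_0)/2.
\]
By \eqref{eq:bessel} and \eqref{eq:H}, we have $|\Phi(w,w')|\leq\mu e^{xl}$ for words of total length $l>2m$.

Now let $w,w'$ have length $m$, and put $y=h_Jw'b$. Use Lemma \ref{lem:word} for the pairs with $|i-i'|\leq3T$, and \eqref{eq:far} for the others. This gives
\[
\avg_w|\Phi(w,w')|^2\geq(1-6Td^{-m})\sum_i|a_i|^2|y_{n-m-i}|^2-n^{-8}S(N_0)^2.
\]
A second use of Lemma \ref{lem:word} gives
\[
\avg_{w'}|y_l|^2\geq(1-2Td^{-m})\sum_{j\in J}|h_j|^2|b_{l-m-j}|^2.
\]
So $|\Phi(w,w')|\geq\mu$ for some pair of total length $2m$. By Lemma \ref{lem:short}, $|\Phi(u,u')|\geq\mu e^{-2x^4}$ with conditional probability at least $1-e^{-x}$.

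On the intersection of all the events above, \eqref{eq:RS} gives $|g_n-\Phi(u,u')|\leq|g_n|$. Therefore $S(N_0)\leq4e^{2x^4}|g_n|$. Together with Step 3, this proves \eqref{eq:fine}.
\end{proof}

\subsection{The pointwise estimate}

Take $T=\lceil\exp((\log n)^{1/50})\rceil$, so that the factor in \eqref{eq:fine} is $n^{o(1)}$. The following proposition makes the discussion of \eqref{eq:heur} precise.

\begin{prop}\label{prop:eig}
Let $2n^{0.9}\leq k\leq n$. With probability at least $1-2/T$,
\[
|M_kg_{n+1}-X_kg_n|\leq n^{0.455}|g_n|.
\]
\end{prop}

\begin{proof}
Put $t=k-\lceil n^{0.9}\rceil$. Assume that the path is regular on $[0,n]$ and on $[t,n]$, and that the conclusion of Proposition \ref{prop:fine} holds at $t$. Let $\mathcal I$ be the set of integers $i$ with $|i-t|\leq n^{0.87}$. Each of them is smaller than $k$, so \eqref{eq:eigen} gives
\[
M_k\big(\B^i_{0,t}\otimes\B^{n+1-i}_{t,n}\big)=X_t\,\B^{i-1}_{0,t}\otimes\B^{n+1-i}_{t,n}+\B^i_{0,t}\otimes M_{k-i}\B^{n+1-i}_{t,n}.
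\]
Sum over $i\in\mathcal I$. By Lemma \ref{lem:loc} and \eqref{eq:R4}, the terms of Chen's identity for $g_{n+1}$ and $g_n$ which are left out have total norm at most $e^{-\sqrt n}|g_n|$. Hence
\[
|M_kg_{n+1}-X_tg_n|\leq|g_n|+\Big|\sum_{i\in\mathcal I}\B^i_{0,t}\otimes M_{k-i}\B^{n+1-i}_{t,n}\Big|.
\]
For $i\in\mathcal I$, the degree $n+1-i$ lies in $[(n-t)/2,2(n-t)]$, and $k-i\leq2n^{0.9}$. Corollary \ref{cor:window} on $[t,n]$ gives
\[
|M_{k-i}\B^{n+1-i}_{t,n}|\leq3(\log n)^6n^{0.45}|\B^{n+1-i}_{t,n}|.
\]
By Proposition \ref{prop:fine}, the last sum has norm at most $n^{0.45+o(1)}|g_n|$. Finally, $|X_k-X_t|\leq2n^{0.45}\log n$ by \eqref{eq:R1}.
\end{proof}

Let $\widehat X_k$ denote the quantity \eqref{eq:vertex}, for $0\leq k\leq n+1$. We also need to control its increments. Apply Proposition \ref{prop:fine} at the smaller scale $T_0=\lceil\exp((\log n)^{1/2500})\rceil$, with $t=\lfloor n/2\rfloor$ and $c_i=\B^{n+1-i}_{t,n}$. It gives
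\[
|g_{n+1}|\leq\exp\big(2(\log n)^{0.018}\big)|g_n|=T^{o(1)}|g_n|.
\]
Combining this with Corollary \ref{cor:window} on $[0,n]$, we see that with probability at least $1-2/T_0$ the path is regular and
\begin{equation}\label{eq:modulus}
|\widehat X_{k'}-\widehat X_k|\leq T^{o(1)}\big(\sqrt{|k'-k|}+n^{0.45}\big)\qquad\text{for all }k,k'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Given $t\in(0,1]$, take $k=\lfloor nt\rfloor$. By Proposition \ref{prop:eig}, $|\widehat X_k-X_k|\leq n^{0.455}$ with probability tending to one. By \eqref{eq:modulus}, passing to the neighbouring vertices of the polygon costs at most $n^{0.45+o(1)}$. Rescaling to $[0,1]$ divides the errors by $\sqrt n$. So each coordinate of $\widehat B^n_t-B_t$ is $O(n^{-0.045})$ with probability tending to one.
\end{proof}

\subsection{The uniform estimate}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
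Let $L=\lceil\sqrt T\rceil$, and apply Proposition \ref{prop:eig} to the indices $\lfloor jn/L\rfloor$ with $1\leq j\leq L$. With probability at least $1-2L/T$, we have $|\widehat X_k-X_k|\leq n^{0.455}$ at all of them. Every index in $[0,n+1]$ is within $2n/L$ of one of these. With high probability, $X$ oscillates by at most $\sqrt{n/L}\,\log n$ on every interval of length $3n/L$.

Using \eqref{eq:modulus} and rescaling, we conclude that the uniform error in the first coordinate is at most $T^{-1/4+o(1)}$, outside an event of probability $2L/T+3/T_0$. The same applies to the other coordinates. This proves the estimate with $c=1/3000$. The probabilities are summable along $n=2^j$, so the last assertion follows from the Borel--Cantelli lemma.
\end{proof}

\section{Applications to Brownian sample paths}

Almost sure convergence holds along far more degrees than the powers of two.

\begin{cor}
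With probability one, there is a set of integers of natural density one along which $\widehat B^n\to B$ uniformly.
\end{cor}

\begin{proof}
Call $n$ bad if the uniform error exceeds $e^{-(\log n)^c}$, and put $p_j=e^{-(j\log2)^c}$. By Markov's inequality, the proportion of bad integers in $[2^j,2^{j+1})$ exceeds $\sqrt{p_j}$ with probability at most $\sqrt{p_j}$. These probabilities are summable.
\end{proof}

Next we obtain an explicit form of the uniqueness theorems in \cite{LQ} and \cite{BG}. Its proof does not use the uniqueness theorem for rough paths.

\begin{cor}
Outside a single null set, the following holds. If $\mathbf Y$ is any rough path which is tree-like equivalent to the Brownian rough path, for instance a reparametrization of it, then the insertion polygons of $\mathbf Y$ of orders $2^j$ converge uniformly to $t\mapsto B_t$.
\end{cor}

\begin{proof}
The two rough paths have the same signature, and hence the same insertion polygons.
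\end{proof}

Formula \eqref{eq:ins} contains no information about the law of the path. It therefore also applies in the presence of an unknown drift.

\begin{cor}
Let $Y$ be a continuous semimartingale on $[0,1]$ in dimension $d\geq2$, whose law is absolutely continuous with respect to Wiener measure. The insertion polygons of its Stratonovich signature converge uniformly to $Y$ in probability, and almost surely along $n=2^j$.
\end{cor}

\begin{proof}
Under both laws, the Stratonovich signature is the limit in probability of the signatures of the dyadic piecewise linear approximations. Both modes of convergence are preserved by an absolutely continuous change of measure.
\end{proof}

\section{Further remarks and open questions}

(1) We have not proved that $\widehat B^n\to B$ almost surely along the full sequence. The obstacle is Step 4 in the proof of Proposition \ref{prop:fine}. If the loss is required to be $n^{o(1)}$, inequality \eqref{eq:CW} does not give exceptional probabilities which are summable in $n$.

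(2) We do not expect the rates in Theorem \ref{thm:main} to be sharp. Heuristically, the time $t_k$ in \eqref{eq:heur} fluctuates by $n^{-1/2}$, which suggests an error of order $n^{-1/4}$ at a fixed time. We have no proof of this.

(3) For a general continuous semimartingale with non-degenerate covariance, we expect the number of letters per unit time to depend on that covariance. The insertion polygons should then converge to the path run with the corresponding clock. For fractional Brownian motion one would expect the usual clock. Our argument uses independence of increments at several points and covers neither case.

(4) The value of $\kappa_d$, asked for in \cite{BG}, is not determined here. It is not needed for the inversion, because the $n$ letters spread evenly over the time interval whatever the value of $\kappa$ may be.

\begin{thebibliography}{99}

\bibitem{BG} H. Boedihardjo and X. Geng, Tail asymptotics of the Brownian signature, \emph{Trans. Amer. Math. Soc.} 372 (2019); arXiv:1609.08111.

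\bibitem{BGLY} H. Boedihardjo, X. Geng, T. Lyons and D. Yang, The signature of a rough path: uniqueness, \emph{Adv. Math.} 293 (2016), 720--737.

\bibitem{CW} A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$, \emph{Math. Res. Lett.} 8 (2001), 233--248.

\bibitem{CL} J. Chang and T. Lyons, Insertion algorithm for inverting the signature of a path, arXiv:1907.08423.

\bibitem{DS} A. B. Dieker and F. Saliola, Spectral analysis of random-to-random Markov chains, \emph{Adv. Math.} 323 (2018), 427--485.

\bibitem{FCLB} A. Fermanian, J. Chang, T. Lyons and G. Biau, The insertion method to invert the signature of a path, arXiv:2304.01862.

\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{Geng} X. Geng, Reconstruction for the signature of a rough path, \emph{Proc. Lond. Math. Soc.} 114 (2017), 495--526.

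\bibitem{GQ} X. Geng and Z. Qian, On an inversion theorem for Stratonovich's signatures of multidimensional diffusion paths, arXiv:1304.6985.

\bibitem{HL} B. Hambly and T. Lyons, Uniqueness for the signature of a path of bounded variation and the reduced path group, \emph{Ann. of Math.} 171 (2010), 109--167.

\bibitem{LQ} Y. Le Jan and Z. Qian, Stratonovich's signatures of Brownian motion determine Brownian sample paths, \emph{Probab. Theory Related Fields} 157 (2013), 209--223.

\bibitem{LX} T. Lyons and W. Xu, Inverting the signature of a path, \emph{J. Eur. Math. Soc.} 20 (2018), 1655--1687.

\bibitem{Med} F. Medwed, Recovering the length of a path from its signature, arXiv:2611.08030.

\bibitem{Pow} R. T. Powers, Simplicity of the $C^*$-algebra associated with the free group on two generators, \emph{Duke Math. J.} 42 (1975), 151--156.

\bibitem{Sch} A. Schell, The path signature as a vector measure, arXiv:2612.48865.

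\end{thebibliography}

\end{document}
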